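\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZeroExt}[1]{\ensuremath{{\tt 0\mbox{-}Ext}[{#1}]}}
\newcommand{\UP}{\mathbin{\vartriangle}}
\newcommand{\DOWN}{\mathbin{\triangledown}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\OPT}{{\tt OPT}}
\newcommand{\bA}{\mathbf A}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1~~}}

\title{\Large\bf Generalized minimum $0$-extension problem\\ on infinite and exponentially large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
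\maketitle

\begin{abstract}
Dvorak and Kolmogorov classified the generalized minimum $0$-extension problem $\ZeroExt{\mu,F}$ for finite metric spaces $(V,\mu)$. It is tractable when $\mu$ is $F$-orientable modular, and NP-hard in all other cases. Their algorithm solves linear programs whose size grows with $|V|$.

We remove the finiteness assumption and the dependence on $|V|$. Let $\mu$ be an integer-valued metric on an arbitrary set. If $\mu$ is $F$-orientable modular, then one deterministic algorithm, which accesses the space only through distances and two projection operations, finds an optimal solution in a number of steps polynomial in the total cost and in the largest distance between terminals. On spaces of bounded diameter it gives a fully polynomial approximation scheme for arbitrary costs. If $\mu$ is not $F$-orientable modular, then the optimum is NP-hard to approximate within some constant factor.

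The algorithm moves chains of vertices towards each other. Its analysis rests on an inequality for sums of distances to a growing family of convex sets.
\end{abstract}

\section{Introduction}

Let $V$ be a set, finite or infinite, let $\mu:V\times V\to\mathbb Z_+$ be an integer-valued metric, and let $F\subseteq\binom V2$. An instance of $\ZeroExt{\mu,F}$ asks for
\begin{equation}\label{eq:problem}
\OPT=\min_{x\in V^n}f(x),\qquad\quad f(x)=\sum_{t=1}^m c_t\,f_t(x),
\end{equation}
where the costs $c_t$ are positive integers. Each $f_t$ is either a \emph{binary term} $\mu(x_i,x_j)$ with $i\ne j$, or a \emph{unary term} $\mu(x_i,U)=\min_{v\in U}\mu(x_i,v)$, where $U$ is a singleton or a member of $F$. We assume that there is at least one unary term. The elements of the sets $U$ that occur in $f$ are the \emph{terminals}. We write
\[
C=\sum_t c_t,\qquad\quad D=\max\bigl(\{1\}\cup\{\mu(u,v): u,v\text{ terminals}\}\bigr).
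\]
For $F=\varnothing$ this is the multifacility location problem, or minimum $0$-extension problem~\cite{Karzanov98}. Pairs $U\in F$ were introduced by Dvorak and Kolmogorov~\cite{DK}. Every rational metric on a finite set becomes integer-valued after scaling, so their setting is included.

\subsection{Complexity classifications}

\myparagraph{Orientable modular graphs}
Let $I(u,v)=\{z:\mu(u,z)+\mu(z,v)=\mu(u,v)\}$. The graph $H_\mu$ has vertex set $V$ and an edge $uv$ of length $\mu(u,v)$ whenever $u\neq v$ and $I(u,v)=\{u,v\}$. By integrality, $\mu$ is the path metric of $H_\mu$. A \emph{median} of $u,v,w$ is a point of $I(u,v)\cap I(v,w)\cap I(u,w)$, and $\mu$ is \emph{modular} if every triple has a median.

An orientation of $H_\mu$ is \emph{admissible} if $a\to b$ implies $c\to d$ for every $4$-cycle $(a,b,d,c)$. We write $p\preceq q$ if there is a directed path from $p$ to $q$, possibly of length zero. We call $\mu$ \emph{$F$-orientable modular} if it is modular and $H_\mu$ has an admissible orientation in which the two elements of every member of $F$ are comparable. By Lemma~\ref{lem:order}(a) below, this agrees with the definition in~\cite{DK}.

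For finite $V$ and $F=\varnothing$, the hard cases were found by Karzanov~\cite{Karzanov98,Karzanov04}, and Hirai~\cite{Hirai16} proved that all other cases are tractable. The extension to pairs is as follows.

\begin{theorem}[{\cite[Theorem 3]{DK}}]\label{th:DK}
Let $V$ be finite. Then $\ZeroExt{\mu,F}$ is solvable in polynomial time if $\mu$ is $F$-orientable modular, and is NP-hard otherwise.
\end{theorem}

Both halves of the proof use finiteness. The algorithm lists labels as variables of a linear program, and the hardness proof uses the theory of valued constraint satisfaction on finite domains. However, many natural orientable modular graphs are far too large to list. Examples are lattices of subspaces, polar spaces, and graphs derived from Euclidean buildings~\cite{CCHO,Hirai18}. In these graphs a single vertex can have exponentially or infinitely many neighbors.

\myparagraph{Our results}
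Fix an admissible orientation of a modular metric. For $p,z\in V$, let $p\UP z$ be the point nearest to $z$ in $\{v:v\succeq p\}$, and let $p\DOWN z$ be the point nearest to $z$ in $\{v:v\preceq p\}$. These points are unique (Section~\ref{sec:background}). The operations were introduced in~\cite{DK}; in a modular lattice they are $\vee$ and $\wedge$. An \emph{oracle call} is one evaluation of $\mu$, $\UP$ or $\DOWN$. A \emph{step} is an oracle call or an arithmetic operation.

\begin{theorem}\label{th:main}
Let $\mu$ be an integer-valued metric on an arbitrary set $V$, and let $F\subseteq\binom V2$.
\begin{itemize}
\item[{\rm(a)}] Suppose that $\mu$ is $F$-orientable modular, and fix an orientation witnessing this. Then an optimal solution of~\eqref{eq:problem} can be found deterministically in $O(n+C^{18}D^{10})$ steps. The algorithm and the implied constant do not depend on $(V,\mu,F)$.
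\item[{\rm(b)}] If in addition $V$ has diameter at most $\Delta$, then a solution of value at most $(1+\varepsilon)\OPT$ can be found in a number of steps polynomial in $n,m,\Delta$ and $1/\varepsilon$, whatever the costs.
\item[{\rm(c)}] If $\mu$ is not $F$-orientable modular, then for some $\varepsilon>0$ it is NP-hard to approximate $\OPT$ within the factor $1+\varepsilon$. This holds even if the costs are bounded by a constant and the terminals come from a fixed finite set.
\end{itemize}
\end{theorem}

Thus the criterion of Theorem~\ref{th:DK} governs all integer-valued metrics, and the size of the space plays no role. Part (a) is polynomial when costs are written in unary, that is, when the instance is a multigraph. We do not obtain an exact polynomial algorithm for costs written in binary. For those, Theorem~\ref{th:DK} remains the better result when $V$ is small. We have not tried to optimize the exponents.

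Hasse diagrams of modular lattices and modular semilattices are admissibly oriented modular graphs; see~\cite{BVV} and~\cite[Section 2]{Hirai18}. So Theorem~\ref{th:main}(a) applies to every modular lattice of finite height, given join, meet and rank. Here is an example that is not a lattice.

\begin{corollary}
Let $V$ be the set of totally isotropic subspaces of an alternating form on $\mathbb F_q^d$, with $\mu(X,Z)=\dim X+\dim Z-2\dim(X\cap Z)$, and let $F$ consist of all nested pairs. Then $\ZeroExt{\mu,F}$ is solvable in time polynomial in $n$, $C$, $d$ and $\log q$.
\end{corollary}

Indeed, $X\DOWN Z=X\cap Z$ and $X\UP Z=X+(Z\cap X^\perp)$, so each oracle call reduces to Gaussian elimination. The set $V$ has $q^{\Omega(d^2)}$ elements.

\subsection{Discrete convex analysis}

Hirai's $L$-convex functions are defined on infinite graphs as well~\cite{Hirai18}. But each iteration of the steepest descent algorithms of~\cite{Hirai16,Hirai18,DK} solves a linear program over all vertices of a neighborhood, and this is not possible when neighborhoods are huge.

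The closest work that avoids such enumeration is that of Hamada and Hirai~\cite{HH}. They compute the noncommutative rank by minimizing a submodular function on a lattice of subspaces. To do so they pass to formal convex combinations of chains, which form a CAT(0) space called the orthoscheme complex, and they run the splitting proximal point method of Ba\v c\'ak~\cite{Bacak}. Related problems on lattices of subspaces can also be solved in pseudo-polynomial time by operator scaling~\cite{IOS}.

We take from~\cite{HH} the plan of working with chains and of cycling through the terms with small moves. The CAT(0) analysis does not carry over, because $\mu$ is in general not convex on the orthoscheme complex. For example, glue an edge $0\to a$ to a square with source $0$ and sink $b$. Along the geodesic from $a$ to $b$, the piecewise linear extension of $\mu(\cdot,b)$ has slope $-1$ and then slope $-\sqrt2$.

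We therefore replace the squared CAT(0) distance by a sum of distances to convex sets that play the role of $\ell_\infty$-balls. Convex balls of this kind were found by Chalopin, Chepoi, Hirai and Osajda~\cite{CCHO} in the thickening of a graph. Our move is an analogue for chains of the operation $\diamond$ of~\cite{DK}, which projects onto a unit ball of the thickening.

\subsection{Summary of contributions}

The main new ingredients are the potential $\Psi$ and Theorem~\ref{th:step}, which bounds the change of $\Psi$ when two chains move towards each other. The proof of Theorem~\ref{th:main} is self-contained apart from the hardness of approximating Max-Cut. In particular it uses neither linear programming nor fractional polymorphisms.

Section~\ref{sec:background} collects the facts about orientable modular graphs that we need. Section~\ref{sec:chains} presents the algorithm and states the results behind it. Their proofs, and those of Theorem~\ref{th:main}(a,b), are in Section~\ref{sec:proofs}. Section~\ref{sec:hardness} proves Theorem~\ref{th:main}(c), and Section~\ref{sec:open} lists open questions.

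\section{Background on orientable modular graphs}\label{sec:background}

In Sections~\ref{sec:background}--\ref{sec:proofs} the metric $\mu$ is modular and $H_\mu$ carries an admissible orientation. The facts in this section are standard for finite graphs or are close to standard ones; see~\cite{Bandelt,DS,Hirai16,DK}. We prove them in Section~\ref{sec:prelim}, since we need them for infinite weighted graphs.

\myparagraph{Convex sets and gates}
A set $A\subseteq V$ is \emph{convex} if $I(u,v)\subseteq A$ for all $u,v\in A$. Intersections of convex sets are convex. A sequence $(u_0,\dots,u_k)$ is a \emph{shortest subpath} if $\mu(u_0,u_k)=\sum_j\mu(u_{j-1},u_j)$.

\begin{lemma}\label{lem:gates}
{\rm(a)} If $ab$ is an edge, then $|\mu(z,a)-\mu(z,b)|=\mu(a,b)$ for every $z\in V$.

{\rm(b)} Let $A$ be nonempty and convex. Every $z\in V$ has a unique nearest point $\pr_A z$ in $A$, called its \emph{gate}, and
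\begin{equation}\label{eq:gate}
\mu(z,v)=\mu(z,\pr_Az)+\mu(\pr_Az,v)\qquad\forall v\in A.
\end{equation}
The map $\pr_A$ does not increase distances. If $A'\subseteq A$ is nonempty and convex, then $\pr_{A'}=\pr_{A'}\circ\pr_A$.
\end{lemma}

\myparagraph{The partial order}
Let $\up A=\{v:v\succeq a\text{ for some }a\in A\}$, and define $\dn A$ dually. We write $\up p$ for $\up\{p\}$, and $[p,q]=\up p\cap\dn q$. For sets $A,A'$ we write
\[
A\le A'\qquad\text{if}\qquad A\subseteq\dn A'\ \text{ and }\ A'\subseteq\up A .
\]

\begin{lemma}\label{lem:order}
Let $A,A'$ be nonempty convex sets.
\begin{itemize}
\item[{\rm(a)}] If $p\preceq q$, then a $p$-$q$ path is shortest if and only if it is directed. Hence $\preceq$ is a partial order, and $I(p,q)=[p,q]$.
\item[{\rm(b)}] If $z\preceq z'$, then $\pr_Az\preceq\pr_Az'$.
\item[{\rm(c)}] The sets $\up A$ and $\dn A$ are convex.
\item[{\rm(d)}] If $A\le A'$ and $z\preceq z'$, then $\pr_Az\preceq\pr_{A'}z'$.
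\item[{\rm(e)}] If $p\preceq q$, then $\pr_{[p,q]}z=p\UP(q\DOWN z)$, the set $[p,q]$ has diameter $\mu(p,q)$, and $\mu(p,q)\le\mu(y,\dn p)+\mu(y,\up q)$ for every $y\in V$.
\end{itemize}
\end{lemma}

In this notation $p\UP z=\pr_{\up p}z$ and $p\DOWN z=\pr_{\dn p}z$. Reversing all edges gives another admissible orientation, and we use this symmetry freely.

\section{Moving chains}\label{sec:chains}

Fix an integer $N\ge2$. A \emph{chain} is a tuple $x=(x^1,\dots,x^N)\in V^N$ with $x^1\preceq\dots\preceq x^N$. The index $k$ of $x^k$ is called a \emph{level}. For tuples we put $\mu(x,z)=\sum_k\mu(x^k,z^k)$, and $\hat y$ denotes the constant tuple $(y,\dots,y)$.

\begin{definition}
For chains $x,z$, put $x^0=x^1\DOWN z^1$ and $x^{N+1}=x^N\UP z^N$. The \emph{move of $x$ towards $z$} is the tuple $x\diamond z$ given by
\[
(x\diamond z)^k=\pr_{[x^{k-1},\,x^{k+1}]}z^k,\qquad k=1,\dots,N.
\]
\end{definition}

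By Lemma~\ref{lem:order}(e), a move takes $O(N)$ oracle calls. If $V=\{0,1\}^d$, then a chain is a point of $\{0,\dots,N\}^d$, and a move shifts every coordinate by one unit towards $z$.

\myparagraph{Boxes}
For a tuple $\bA=(A^1,\dots,A^N)$ of subsets of $V$, we always set $A^0=\dn A^1$ and $A^{N+1}=\up A^N$. Define a new tuple $\Lambda\bA$ by
\[
(\Lambda\bA)^k=\up A^{k-1}\cap\dn A^{k+1},\qquad k=1,\dots,N.
\]
For a chain $x$, let $B_0(x)=(\{x^1\},\dots,\{x^N\})$ and $B_{s+1}(x)=\Lambda B_s(x)$. We identify a tuple of sets with their product, so that inclusions and gates are taken level by level. We call $\bA$ a \emph{ladder} if its sets are nonempty and convex and $A^1\le\dots\le A^N$.

\begin{lemma}\label{lem:boxes}
Let $x,z$ be chains and $x'=x\diamond z$.
\begin{itemize}
\item[{\rm(a)}] The boxes $B_0(x)\subseteq B_1(x)\subseteq\cdots$ are ladders. Every $\hat y$ belongs to $B_s(x)$ for large $s$.
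\item[{\rm(b)}] We have $x'=\pr_{B_1(x)}z$, and $x'$ is a chain.
\item[{\rm(c)}] $B_{s-1}(x)\subseteq B_s(x')$ for all $s\ge1$.
\item[{\rm(d)}] $\pr_{B_{s+1}(x)}r\in B_s(x')$ for all $s\ge0$ and $r\in B_s(z)$.
\end{itemize}
\end{lemma}

\myparagraph{The potential}
For $y\in V$ and a chain $x$, define
\[
\Psi_y(x)=\tfrac12\,\mu(\hat y,x)+\sum_{s\ge1}\mu(\hat y,B_s(x)).
\]
The sum is finite by Lemma~\ref{lem:boxes}(a). If $V=\{0,1\}^d$, then $\Psi_y(x)$ is half the squared Euclidean distance between $x$ and $\hat y$. The following inequality is the key result.

\begin{theorem}\label{th:step}
Let $x,z$ be chains, $x'=x\diamond z$ and $z'=z\diamond x$. For all $y,w\in V$,
\[
\Psi_y(x')+\Psi_w(z')\;\le\;\Psi_y(x)+\Psi_w(z)+N\mu(y,w)-\tfrac12\bigl[\mu(x',z)+\mu(x,z')\bigr].
\]
\end{theorem}

We also need some estimates of $\Psi$. The last one shows that a chain with small potential is short, once its extreme levels are discarded. We have no such control over the extreme levels, and the analysis will not use them.

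\begin{lemma}\label{lem:bounds}
Let $x$ be a chain, $o,y\in V$ and $1\le L\le N/2$. Then
\begin{itemize}
\item[{\rm(a)}] $\Psi_y(\hat o)\le N^2\mu(o,y)^2$;
\item[{\rm(b)}] $\Psi_y(x)\ge\sum_{j=1}^N(j-\frac12)\,\mu(y,\dn x^j)$;
\item[{\rm(c)}] $\mu(x^L,x^{N-L+1})\le4\Psi_y(x)/L^2$.
\end{itemize}
\end{lemma}

\myparagraph{Unary terms}
Consider $U=\{p,q\}$ with $p\preceq q$, where $p=q$ is allowed. Put $\ell=\mu(p,q)$ and $\pi=\pr_{[p,q]}$. A term $\mu(x_i,U)$ gets a \emph{counter} $a\in[0,N]$, which records how much of the term is served by $p$.

The \emph{$U$-move} maps a pair $(x,a)$ to a pair $(x',a')$ as follows. Let $h=\lfloor a\rfloor$, and let $u$ be the chain consisting of $h$ copies of $p$ followed by $N-h$ copies of $q$. Put
\[
\alpha=\mu(p,\pi x^h),\qquad\beta=\mu(q,\pi x^{h+1}),
\]
with $\alpha=0$ if $h=0$ and $\beta=0$ if $h=N$. Then $x'=x\diamond u$, and $a'$ is the point of $[0,N]$ nearest to $a+(\beta-\alpha)/\ell$. If $\ell=0$, we set $a'=a$.

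For $y\in V$, let $a^*=0$ if $\mu(y,q)\le\mu(y,p)$, and $a^*=N$ otherwise. Define $\varphi_y(a)=\frac\ell2(a-a^*)^2$.

\begin{lemma}\label{lem:unary}
For every $y\in V$, the $U$-move satisfies
\[
\Psi_y(x')+\varphi_y(a')\;\le\;\Psi_y(x)+\varphi_y(a)+N\mu(y,U)-\tfrac12\sum_{k=2}^{N-1}\bigl[\mu(x^k,U)+\mu(x'^k,U)\bigr]+3\ell .
\]
\end{lemma}

\myparagraph{The algorithm}
Replace each term by $c_t$ copies of unit cost, so that there are $C$ terms. Fix a terminal $o$. Variables that are not connected to a unary term through binary terms can be set to $o$ at no cost, and we remove them. After this $n\le C$. Set
\begin{equation}\label{eq:parameters}
R=2CD,\qquad L=2^{10}C^3R^3,\qquad N=16RL,\qquad T=9CNR^2 .
\end{equation}
Algorithm~\ref{alg} keeps a chain $x_i$ for every variable. Each level $k$ gives a solution $x^k=(x_1^k,\dots,x_n^k)\in V^n$.

\begin{algorithm}[h]
\DontPrintSemicolon
set $x_i:=\hat o$ for all $i$, and set all counters to $0$\;
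\For{round $=1,\dots,T$}{
 record the solutions $x^1,\dots,x^N$\;
 \ForEach{term}{
  if it is $\mu(x_i,x_j)$, set $(x_i,x_j):=(x_i\diamond x_j,\;x_j\diamond x_i)$\;
  if it is $\mu(x_i,U)$, apply the $U$-move to $x_i$ and the counter of the term\;
 }
}
return a recorded solution with the smallest value of $f$\;
\caption{Minimizing $f$ by moving chains}\label{alg}
\end{algorithm}

\begin{theorem}\label{th:alg}
If the two elements of every member of $F$ are comparable, then Algorithm~\ref{alg} returns an optimal solution.
\end{theorem}

\begin{remark}
A polynomial dependence on $D$ is unavoidable for algorithms that obtain new vertices only from the oracles. Take three paths of length $D/2$ with a common end, oriented so that there is no directed path of length two. The sum of the distances to the three leaves is minimized only at the center. Since $p\UP z$ and $p\DOWN z$ are within distance one of $p$, reaching the center from the leaves takes at least $D/2$ calls.
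\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
(a) A median of $z,a,b$ lies in $I(a,b)=\{a,b\}$.

(b) By integrality there is a point $g\in A$ nearest to $z$. For $v\in A$, a median of $z,g,v$ lies in $A\cap I(z,g)=\{g\}$. This gives~\eqref{eq:gate}, and hence uniqueness and the formula for $\pr_{A'}$. If $g'$ is the gate of $z'$, then
\[
\mu(z,g)+\mu(g,g')=\mu(z,g')\le\mu(z,z')+\mu(z',g').
\]
Adding the same inequality with $z$ and $z'$ exchanged gives $\mu(g,g')\le\mu(z,z')$.
\end{proof}

Admissibility enters only through the next lemma.

\begin{lemma}\label{lem:halfspace}
Let $a\to b$ be an edge. If $z$ is closer to $b$ than to $a$ and $z\preceq z'$, then $z'$ is closer to $b$ than to $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gates}(a), no vertex is equidistant from $a$ and $b$. So it suffices to prove the following: if $cd$ is an edge, $c$ is closer to $a$ and $d$ is closer to $b$, then $c\to d$.

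Let $w=\mu(a,b)$. Then $\mu(c,b)=\mu(c,a)+w$ and $\mu(d,a)=\mu(d,b)+w$. The differences $\mu(a,d)-\mu(a,c)$ and $\mu(b,c)-\mu(b,d)$ therefore sum to $2w$. Each equals $\pm\mu(c,d)$, so both equal $w=\mu(c,d)$. Hence $\mu(a,c)=\mu(b,d)$. Call this number $\rho$. We use induction on $\rho$, the case $\rho=0$ being trivial.

Let $a'$ be the neighbor of $a$ on a shortest $a$-$c$ path, and let $e=\mu(a,a')$. Then $\mu(a',b)=e+w$ and $\mu(a',d)=\rho-e+w$. A median $b'$ of $a',b,d$ thus satisfies
\[
\mu(a',b')=w,\qquad\mu(b,b')=e,\qquad\mu(b',d)=\rho-e .
\]
Let $u\in I(a',b')$. Then $(a,a',u,b',d)$ and $(a',u,b',b)$ are shortest subpaths, so $\mu(u,a)=e+\mu(u,a')$ and $\mu(u,b)=e+\mu(u,b')$. Lemma~\ref{lem:gates}(a) for the edge $ab$ gives $u\in\{a',b'\}$. Thus $a'b'$ is an edge.

Similarly, for $u\in I(b,b')$ we have $\mu(u,a)=w+\mu(u,b)$ and $\mu(u,a')=w+\mu(u,b')$. Lemma~\ref{lem:gates}(a) for the edge $aa'$ shows that $bb'$ is an edge.

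So $(a,b,b',a')$ is a $4$-cycle, and $a'\to b'$. We have $\mu(c,a')=\mu(d,b')=\rho-e$, while $\mu(c,b')$ and $\mu(d,a')$ are at least $\rho-e+w$. The induction hypothesis for $a'\to b'$ gives $c\to d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
(a) Consider a directed path $u_0\to\dots\to u_k$. If $u_0$ were closer to $u_k$ than to $u_{k-1}$, then by Lemma~\ref{lem:halfspace} the same would hold for $u_{k-1}$, which is absurd. So $\mu(u_0,u_k)=\mu(u_0,u_{k-1})+\mu(u_{k-1},u_k)$, and by induction the path is shortest.

Conversely, let a shortest $p$-$q$ path go from $u$ to $u'$ along an edge. Then $p$ is closer to $u$ and $q$ is closer to $u'$. Since $p\preceq q$, Lemma~\ref{lem:halfspace} excludes $u'\to u$.

(b) A shortest path from $\pr_Az$ to $\pr_Az'$ lies in $A$. If it goes from $u$ to $u'$ along an edge, then by~\eqref{eq:gate} $z$ is closer to $u$ and $z'$ is closer to $u'$. Again $u\to u'$.

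(c) If $v\succeq c$ for some $c\in A$, then $\pr_Av\in I(c,v)=[c,v]$. Together with the symmetric fact this gives
\begin{equation}\label{eq:below}
\pr_Av\preceq v\quad(v\in\up A),\qquad\quad\pr_Av\succeq v\quad(v\in\dn A).
\end{equation}
Let $a,b\in\up A$, and let $u$ be the neighbor of $a$ on a shortest $a$-$b$ path. By induction along the path, it suffices to show that $u\in\up A$. This is clear if $a\to u$, so let $u\to a$.

Choose $c\in A$ with $c\preceq b$. As $b$ is closer to $u$ than to $a$, so is $c$, by Lemma~\ref{lem:halfspace}. Thus $u\in I(a,c)$. The gate $g=\pr_Au$ lies in $I(u,c)$, so $u\in I(a,g)$. By (b) and~\eqref{eq:below} we have $g\preceq\pr_Aa\preceq a$. Hence $u\in[g,a]\subseteq\up A$. The case of $\dn A$ is symmetric.

(d) The set $K=\up A\cap\dn A'$ is convex and contains $A$ and $A'$. For $g=\pr_Kz$, Lemma~\ref{lem:gates}(b), \eqref{eq:below} and (b) give
\[
\pr_Az=\pr_Ag\preceq g\preceq\pr_{A'}g=\pr_{A'}z\preceq\pr_{A'}z'.
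\]

(e) Let $g=q\DOWN z$. By (b), $p\UP g\preceq p\UP q=q$. So $p\UP g$ lies in $[p,q]\subseteq\up p$, and it equals $\pr_{[p,q]}g=\pr_{[p,q]}z$.

For $u,v\in[p,q]$, adding the triangle inequalities through $p$ and through $q$ gives $2\mu(u,v)\le2\mu(p,q)$.

Finally, by (b) the map $\pi=\pr_{[p,q]}$ sends $\dn p$ to $p$ and $\up q$ to $q$. Therefore $\mu(y,\dn p)+\mu(y,\up q)\ge\mu(\pi y,p)+\mu(\pi y,q)=\mu(p,q)$.
\end{proof}

\subsection{Properties of boxes: proof of Lemmas~\ref{lem:boxes} and~\ref{lem:bounds}}

Let $\bA$ be a ladder. Then $A^0\le A^1\le\dots\le A^{N+1}$. This and the definition of $\Lambda$ give
\begin{equation}\label{eq:ladder}
A^k\subseteq(\Lambda\bA)^k,\qquad A^{k-1}\le(\Lambda\bA)^k\le A^{k+1}\qquad(1\le k\le N).
\end{equation}
In particular, for $k<N$ we have $(\Lambda\bA)^k\subseteq\dn(\Lambda\bA)^{k+1}$ and $(\Lambda\bA)^{k+1}\subseteq\up(\Lambda\bA)^k$. By Lemma~\ref{lem:order}(c), $\Lambda\bA$ is again a ladder. Also $\up A^N\subseteq\up A^{k-1}$ for all $k\le N$, so
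\begin{equation}\label{eq:spread}
v\in\up A^N\ \text{ and }\ v\in A^{k+1}\quad\Longrightarrow\quad v\in(\Lambda\bA)^k .
\end{equation}
For $k=N$ the two hypotheses coincide.

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
(a) The first claim was just shown. Applying~\eqref{eq:spread} $N$ times, we see that $v\in\up A^N$ implies $\hat v\in\Lambda^N\bA$. By symmetry, so does $v\in\dn A^1$. Hence $B_N(x)$ contains the constant tuple with value $x^N$, and
\begin{equation}\label{eq:grow}
\hat v\in B_s(x)\ \text{ and }\ vv'\text{ is an edge}\quad\Longrightarrow\quad\hat v'\in B_{s+N}(x).
\end{equation}
The second claim follows because $H_\mu$ is connected.

(b) For $1<k<N$ we have $B_1(x)^k=[x^{k-1},x^{k+1}]$. Let $A=B_1(x)^N$. By~\eqref{eq:ladder} we have $A\le\up x^N$, so Lemma~\ref{lem:order}(d) gives $\pr_Az^N\preceq x^N\UP z^N=x^{N+1}$. Thus $\pr_Az^N$ lies in $[x^{N-1},x^{N+1}]$. This interval is contained in $A$, so $\pr_Az^N=x'^N$. The case $k=1$ is symmetric. Since $B_1(x)$ is a ladder and $z$ is a chain, $x'$ is a chain by Lemma~\ref{lem:order}(d).

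(c) The operator $\Lambda$ preserves inclusion, so it suffices to show that $x\in B_1(x')$. For $k<N$ we have $x^k\preceq x'^{k+1}$. The points $x^N$ and $x'^N$ have the common upper bound $x^{N+1}$, so $x^N\in\dn\up x'^N$. The lower bounds are symmetric.

(d) We use induction on $s$. The case $s=0$ is (b). For $s\ge1$, put $\bA=B_s(x)$, $\mathbf Z=B_{s-1}(z)$ and $\mathbf X=B_{s-1}(x')$. The induction hypothesis says that
\begin{equation}\label{eq:IH}
\pr_{A^j}(Z^j)\subseteq X^j
\end{equation}
for $1\le j\le N$. It also holds for $j=N+1$. Indeed, if $v\succeq v_0\in Z^N$, then $\pr_{A^{N+1}}v\succeq\pr_{A^N}v_0\in X^N$ by Lemma~\ref{lem:order}(d). By symmetry it holds for $j=0$.

Now let $r\in\Lambda\mathbf Z$ and $1\le k\le N$. There are $v^-\in Z^{k-1}$ and $v^+\in Z^{k+1}$ with $v^-\preceq r^k\preceq v^+$. By~\eqref{eq:ladder} and Lemma~\ref{lem:order}(d),
\[
\pr_{A^{k-1}}v^-\;\preceq\;\pr_{(\Lambda\bA)^k}r^k\;\preceq\;\pr_{A^{k+1}}v^+ .
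\]
By~\eqref{eq:IH}, the middle point lies in $\up X^{k-1}\cap\dn X^{k+1}=B_s(x')^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
(a) A shortest $o$-$y$ path has at most $\mu(o,y)$ edges. By~\eqref{eq:grow}, $\hat y\in B_s(\hat o)$ for $s\ge N\mu(o,y)$. Each of the earlier terms of $\Psi_y(\hat o)$ is at most $N\mu(o,y)$.

(b) By induction on $s$, we have $B_s(x)^k\subseteq\dn x^{k+s}$ whenever $k+s\le N$. The pairs $(k,s)$ with $k+s=j$ have total weight $j-\frac12$ in $\Psi_y(x)$.

(c) For $j\le L$ we have $\dn x^j\subseteq\dn x^L$, so (b) gives $\Psi_y(x)\ge\frac{L^2}2\mu(y,\dn x^L)$. By symmetry, $\Psi_y(x)\ge\frac{L^2}2\mu(y,\up x^{N-L+1})$. Now apply Lemma~\ref{lem:order}(e).
\end{proof}

\subsection{Proof of Theorem~\ref{th:step}}

Define
\[
p_s=\pr_{B_s(x)}\hat y,\qquad r_s=\pr_{B_s(z)}\hat w,\qquad P_s=\mu(\hat y,p_s),\qquad P'_s=\mu(\hat y,B_s(x')).
\]
Note that $p_0=x$ and $r_0=z$, while $p_s=\hat y$ and $r_s=\hat w$ for large $s$.

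Let $s\ge1$ and $g=\pr_{B_{s+1}(x)}r_s$. By Lemma~\ref{lem:boxes}(c,d), both $p_{s-1}$ and $g$ belong to $B_s(x')$. By convexity, so does a level-by-level median of $\hat y,p_{s-1},g$. Computing the distance from $\hat y$ to this median, we get
\[
2P'_s\;\le\;\mu(\hat y,p_{s-1})+\mu(\hat y,g)-\mu(p_{s-1},g).
\]
The tuples $g$, $p_{s-1}$ and $p_{s+1}$ all lie in $B_{s+1}(x)$. So~\eqref{eq:gate} gives
\[
\mu(\hat y,g)=P_{s+1}+\mu(p_{s+1},g),\qquad\quad\mu(r_s,p_{s\pm1})=\mu(r_s,g)+\mu(g,p_{s\pm1}).
\]
Substituting these, we obtain
\begin{equation}\label{eq:s}
2P'_s\;\le\;P_{s-1}+P_{s+1}+\mu(r_s,p_{s+1})-\mu(r_s,p_{s-1})\qquad(s\ge1).
\end{equation}
For $s=0$, recall that $p_1$ and $x'$ are the gates of $\hat y$ and $z=r_0$ in $B_1(x)$. Hence
\begin{equation}\label{eq:zero}
P'_0=P_1+\mu(p_1,x')=P_1+\mu(r_0,p_1)-\mu(x',z).
\end{equation}
We have $P_1+\sum_{s\ge1}(P_{s-1}+P_{s+1})=2\Psi_y(x)$. Adding~\eqref{eq:zero} and all the inequalities~\eqref{eq:s} therefore gives
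\[
2\Psi_y(x')\le2\Psi_y(x)-\mu(x',z)+\mu(r_0,p_1)+\sum_{s\ge1}\bigl[\mu(r_s,p_{s+1})-\mu(r_s,p_{s-1})\bigr].
\]
Exchanging the roles of $(x,y)$ and $(z,w)$ gives
\[
2\Psi_w(z')\le2\Psi_w(z)-\mu(x,z')+\mu(p_0,r_1)+\sum_{s\ge1}\bigl[\mu(p_s,r_{s+1})-\mu(p_s,r_{s-1})\bigr].
\]
Put $E_s=\mu(r_s,p_{s+1})+\mu(p_s,r_{s+1})$. When the two inequalities are added, the terms containing $p_s$ and $r_s$ sum to $E_0+\sum_{s\ge1}(E_s-E_{s-1})$. This equals the eventual value of $E_s$, which is $2N\mu(y,w)$. Dividing by $2$ proves the theorem.\qed

\subsection{Proof of Lemma~\ref{lem:unary}}

Let $w=q$ if $a^*=0$ and $w=p$ if $a^*=N$, so that $\mu(y,w)=\mu(y,U)$. Put $u'=u\diamond x$. Theorem~\ref{th:step} gives
\begin{equation}\label{eq:unary}
\Psi_y(x')+\bigl[\Psi_w(u')-\Psi_w(u)\bigr]\le\Psi_y(x)+N\mu(y,U)-\tfrac12\bigl[\mu(x',u)+\mu(x,u')\bigr].
\end{equation}
Clearly $\mu(x'^k,u^k)\ge\mu(x'^k,U)$. For $1<k<N$ we have $u'^k\in[u^{k-1},u^{k+1}]$. So $u'^k\in U$ unless $k\in\{h,h+1\}$, and in those two cases $u'^k$ is within distance $\ell$ of $U$. Thus
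\[
\mu(x',u)+\mu(x,u')\ge\sum_{k=2}^{N-1}\bigl[\mu(x^k,U)+\mu(x'^k,U)\bigr]-2\ell .
\]
By~\eqref{eq:unary}, it remains to show that
\begin{equation}\label{eq:counter}
\varphi_y(a')-\varphi_y(a)\le\Psi_w(u')-\Psi_w(u)+2\ell .
\end{equation}
If $\ell=0$, then $\varphi_y=0$ and $\Psi_w(u)=0$, so~\eqref{eq:counter} holds. Assume that $\ell>0$. We claim that
\begin{equation}\label{eq:linear}
\Psi_w(u')-\Psi_w(u)\ge(h-a^*)(\beta-\alpha).
\end{equation}
Reversing the orientation and the order of the levels exchanges $p$ with $q$, $\alpha$ with $\beta$, and $h$ with $N-h$. So it is enough to prove~\eqref{eq:linear} for $w=q$ and $a^*=0$.

By~\eqref{eq:spread}, $q\in B_s(u)^k$ whenever $k+s>h$. At the remaining levels the box contains $p$. Hence $\mu(\hat q,B_s(u))\le\ell\max(h-s,0)$, and so $\Psi_q(u)\le\ell h^2/2$.

The map $\pi$ is monotone, does not increase distances, and fixes $q$. Therefore $\mu(q,\dn v)\ge\mu(q,\pi v)$ for every $v$. We now compute $\pi u'^j$ for $1\le j\le N$.
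\begin{itemize}
\item If $j<h$, then $u'^j\preceq p$, so $\pi u'^j=p$.
\item If $j>h+1$, then $u'^j\succeq q$, so $\pi u'^j=q$.
\item If $j\in\{h,h+1\}$, then $B_1(u)^j\supseteq[p,q]$. So $\pi u'^j=\pi x^j$, by Lemmas~\ref{lem:boxes}(b) and~\ref{lem:gates}(b).
\end{itemize}
Lemma~\ref{lem:bounds}(b) now yields
\[
\Psi_q(u')\;\ge\;\ell h^2/2-(h-\tfrac12)\alpha+(h+\tfrac12)\beta\;\ge\;\Psi_q(u)+h(\beta-\alpha),
\]
which proves~\eqref{eq:linear}.

Finally, rounding to $[0,N]$ does not increase the distance to $a^*$. Since $|\beta-\alpha|\le\ell$ and $|a-h|\le1$,
\[
\varphi_y(a')-\varphi_y(a)\le(a-a^*)(\beta-\alpha)+\frac{(\beta-\alpha)^2}{2\ell}\le(h-a^*)(\beta-\alpha)+\tfrac32\ell .
\]
With~\eqref{eq:linear} this gives~\eqref{eq:counter}.\qed

\subsection{Proof of Theorem~\ref{th:alg}: analysis of the algorithm}

Let $y\in V^n$ be an optimal solution. We have $\OPT\le f(o,\dots,o)\le CD$, so $\OPT+1\le R$. Every variable is joined to a unary term by a path of terms, so $\mu(y_i,o)\le\OPT+D\le R$. Define
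\[
\Theta=\sum_i\Psi_{y_i}(x_i)+\sum_{\text{unary terms}}\varphi_{y_i}(a)\;\ge\;0,
\]
where in the second sum $i$ is the variable of the term and $a$ is its counter. By Lemma~\ref{lem:bounds}(a), the initial value of $\Theta$ is at most
\[
nN^2R^2+\tfrac12CDN^2\;\le\;\Theta_0:=2CN^2R^2 .
\]

Consider one round. Let $x_i$ and $\Theta$ denote the values at its start, and let $\Theta'$ be the value at its end. Let $J=\{k:2L<k\le N-2L\}$.

Each chain moves at most $C$ times during the round, and a move replaces the entry at level $k$ by a point between the entries at levels $k-1$ and $k+1$. Note that $C\le L$. So for $k\in J$, the $k$-th entry of the $i$-th chain stays in $[x_i^{k-C},x_i^{k+C}]$ throughout the round. By Lemma~\ref{lem:order}(e), it stays within distance
\[
e_i^k=\mu(x_i^{k-C},x_i^{k+C})
\]
of $x_i^k$. Distances add up along a chain, so Lemma~\ref{lem:bounds}(c) gives
\[
\sum_{k\in J}e_i^k\;\le\;2C\,\mu(x_i^L,x_i^{N-L+1})\;\le\;8C\,\Psi_{y_i}(x_i)/L^2 .
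\]

Apply Theorem~\ref{th:step} or Lemma~\ref{lem:unary} to the move made for a term $f_t$. In the subtracted sums keep only the levels in $J$, and replace the current entries by the entries $x_i^k$ at a loss of $e_i^k$ each. The total loss is at most $8C\Theta/L^2$. Hence this move increases the potential by at most
\[
Nf_t(y)-\sum_{k\in J}f_t(x^k)+8C\Theta/L^2+3D .
\]
Summing over the $C$ terms, we get
\begin{equation}\label{eq:round}
\Theta'\le\Theta+N\cdot\OPT-\sum_{k\in J}f(x^k)+8C^2\Theta/L^2+3CD .
\end{equation}

Suppose that no recorded solution is optimal. Then $f(x^k)\ge\OPT+1$ in every round, and so
\[
N\cdot\OPT-\sum_{k\in J}f(x^k)\le-N+4L(\OPT+1)\le-3N/4 .
\]
By~\eqref{eq:parameters} we have $8C^2\Theta_0/L^2=2^{12}C^3R^4=N/4$ and $3CD\le N/4$. So if $\Theta\le\Theta_0$, then~\eqref{eq:round} gives $\Theta'\le\Theta-N/4$. By induction, after $T$ rounds the potential is at most $\Theta_0-TN/4<0$. This is a contradiction.\qed

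\subsection{Proof of the tractability direction of Theorem~\ref{th:main}}

\myparagraph{(a)}
A round takes $O(CN)$ steps, including the evaluation of $f$ at all levels. The total is $O(TCN)=O(C^8R^{10})=O(C^{18}D^{10})$. Correctness is Theorem~\ref{th:alg}.

\myparagraph{(b)}
We may assume that $\varepsilon\le1$. First solve the instance with all costs replaced by $1$. If $\OPT=0$, this gives an optimal solution.

Otherwise let $y$ be optimal, and let $c$ be the largest cost of a term that is nonzero at $y$. We try all $m$ possibilities for $c$ and return the best solution found. For the correct choice, $c\le\OPT\le m\Delta c$. Put $\tau=\varepsilon c/(m\Delta)$, and let $f'$ be the instance with costs
\[
c'_t=\bigl\lceil\min(c_t,\,3m\Delta c)/\tau\bigr\rceil .
\]
Its total cost is $O(m^3\Delta^2/\varepsilon)$, so by (a) we can find a minimizer $x$ of $f'$. Then
\[
\tau f'(x)\le\tau f'(y)\le\OPT+\tau m\Delta\le(1+\varepsilon)\OPT\le2m\Delta c .
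\]
Hence every term with $c_t>3m\Delta c$ vanishes at $x$. It follows that $f(x)\le\tau f'(x)\le(1+\varepsilon)\OPT$.\qed

\section{Proof of the hardness direction of Theorem~\ref{th:main}}\label{sec:hardness}

In this section $\mu$ is an arbitrary integer-valued metric. We use the graph of conservative pairs, as in~\cite{KZ} and~\cite[Section 6.2]{DK}, and a minimal triple without a median, as in Karzanov's work~\cite{Karzanov98,Karzanov04}. We give explicit gadgets, because the general results on finite domains are not available.

Write $\mu_v=\mu(\cdot,v)$. An ordered pair $p=(a,b)$ of distinct points is \emph{conservative} if some nonnegative integer combination of unary terms in one variable is minimized exactly on $\{a,b\}$. Let $\bar p=(b,a)$. For $p=(a,b)$ and $q=(c,d)$, put
\[
\sigma(p,q)=\mu(a,d)+\mu(b,c)-\mu(a,c)-\mu(b,d),
\]
and write $p\approx q$ if $\sigma(p,q)>0$. This relation is symmetric, and $p\approx q$ implies $\bar p\approx\bar q$.

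\begin{lemma}\label{lem:twist}
If $\mu$ is not $F$-orientable modular, then there are conservative pairs $p_0\approx p_1\approx\dots\approx p_k$ with $p_k=\bar p_0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\mu$ is modular.} Members of $F$ are conservative. So are edges $ab$ of $H_\mu$, by means of $\mu_a+\mu_b$. Consider the graph $\approx$ on the ordered versions of these pairs. Suppose that no $p$ is connected to $\bar p$. Then $p\mapsto\bar p$ matches the components in twos. Choosing one component out of each two orients all edges and all members of $F$, in such a way that $\approx$ preserves the orientation.

If $(a,b,d,c)$ is a $4$-cycle, then Lemma~\ref{lem:gates}(a), which uses only modularity, gives $\mu(a,d)=\mu(a,b)+\mu(b,d)$ and $\mu(b,c)=\mu(b,a)+\mu(a,c)$. So $(a,b)\approx(c,d)$, and the orientation is admissible. If $\{c,d\}\in F$ and a shortest $c$-$d$ path goes from $a$ to $b$ along an edge, then again $(a,b)\approx(c,d)$. So $c$ and $d$ are comparable. This makes $\mu$ $F$-orientable modular, a contradiction.

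\emph{Case 2: $\mu$ is not modular.} Choose a triple $a,b,c$ without a median whose perimeter is smallest. All three triangle inequalities for $a,b,c$ are strict. Hence
\[
(a,b)\approx(a,c)\approx(b,c)\approx(b,a).
\]
By symmetry, it remains to show that $(b,c)$ is conservative. Put $\alpha=\mu(b,c)$, $\beta=\mu(a,c)$ and $\gamma=\mu(a,b)$. We may assume that $\gamma\ge\beta$.

We have $I(b,a)\cap I(b,c)=\{b\}$. Indeed, any other point $b'$ of this set gives a triple $a,b',c$ of smaller perimeter, and a median of that triple is a median of $a,b,c$.

Let $z\in I(b,c)$ and $t=\mu(b,z)$. If $c\notin I(a,z)$, then $a,b,z$ has smaller perimeter than $a,b,c$, so it has a median. This median lies in $I(b,a)\cap I(b,c)$, and thus $b\in I(a,z)$. In either case
\[
\mu(a,z)=\min\{\gamma+t,\ \beta+\alpha-t\}.
\]
Since $|\beta-\gamma|<\alpha$, it follows that $\alpha\mu(a,z)+(\gamma-\beta)t\ge\alpha\gamma$, with equality exactly when $t\in\{0,\alpha\}$. Outside $I(b,c)$ we have $\mu_b+\mu_c\ge\alpha+1$. Therefore
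\[
\alpha\mu_a+(\gamma-\beta)\mu_b+(\alpha\gamma+1)(\mu_b+\mu_c)
\]
is minimized exactly on $\{b,c\}$.
\end{proof}

We now prove Theorem~\ref{th:main}(c). Take pairs $p_j=(a_j,b_j)$ as in Lemma~\ref{lem:twist}, and let $g_j$ be a function witnessing that $p_j$ is conservative. Introduce variables $z_0,\dots,z_k$. When $z_j\in\{a_j,b_j\}$, write $\xi_j=0$ if $z_j=a_j$ and $\xi_j=1$ if $z_j=b_j$.

On such assignments, $\mu(z_{j-1},z_j)$ equals $\frac12\sigma(p_{j-1},p_j)\,|\xi_{j-1}-\xi_j|$ plus an affine function of $(\xi_{j-1},\xi_j)$. The terms $\mu_{a_j}(z_j)$ and $\mu_{b_j}(z_j)$ are positive multiples of $\xi_j$ and $1-\xi_j$, so they can be used to cancel the linear parts. After clearing denominators, we obtain a nonnegative integer combination $h$ of terms such that
\[
h(z)=h_0+\lambda\sum_{j=1}^k|\xi_{j-1}-\xi_j|
\]
on these assignments, for some constants $h_0\ge0$ and $\lambda>0$.

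Choose an integer $K\ge h_0+\lambda$, and put
\[
G(z_0,z_k)=\min_{z_1,\dots,z_{k-1}\in V}\Bigl(h(z)+K\sum_{j=0}^kg_j(z_j)\Bigr),\qquad\quad G_0=h_0+K\sum_{j=0}^k\min g_j .
\]
The functions $g_j$ are integer-valued and $h\ge0$ everywhere. So an assignment in which some $z_j$ is outside $\{a_j,b_j\}$ costs at least $G_0+\lambda$. Since $p_k=\bar p_0$, we conclude that
\begin{itemize}
\item $G(a_0,b_0)=G(b_0,a_0)=G_0$;
\item $G(a_0,a_0)=G(b_0,b_0)=G_0+\lambda$;
\item $G\ge G_0+\lambda$ at all other arguments.
\end{itemize}
Given a graph with $M$ edges, take a variable for each vertex and a copy of this gadget for each edge. The resulting instance has optimum $G_0M+\lambda(M-\kappa)$, where $\kappa\ge M/2$ is the size of a maximum cut. Approximating the optimum within $1+\varepsilon$ thus approximates $\kappa$ within $1+O(\varepsilon)$. For sufficiently small $\varepsilon$ this is NP-hard~\cite{Hastad}. All terminals and costs come from the fixed gadget.\qed

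\begin{remark}
Some discreteness of $\mu$ is needed here. The Euclidean plane is not modular, yet for $F=\varnothing$ problem~\eqref{eq:problem} is then a convex program and can be approximated to any accuracy.
\end{remark}

\section{Open questions}\label{sec:open}

\begin{itemize}
\item Can the dependence on $C$ in Theorem~\ref{th:main}(a) be made polynomial in $m$ and $\log C$, using only the oracles $\mu$, $\UP$ and $\DOWN$? We could neither prove nor refute this. A positive answer would extend Theorem~\ref{th:DK} to all integer-valued metrics with costs written in binary.
\item Does Theorem~\ref{th:main}(b) hold with the diameter $\Delta$ of the space replaced by the diameter $D$ of the set of terminals?
\item Is there an analogue of Theorem~\ref{th:step} for other $L$-convex functions on extended modular complexes~\cite{DK}, given a suitable oracle for each term?
\end{itemize}

\end{document}
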